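\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\POPAI}{\mathrm{POPAI}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Pointwise characterization and localization of Oka maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusakabe characterized Oka maps as the fibrations which, locally over the base, admit dominating sprays over all holomorphic maps from convex sets.
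We show that it is enough to have sprays near the members of a continuous family of local sections, and that the fibration property then follows.
For a proper submersion, the condition reduces to the existence of a fiberwise dominating spray at each point.
Consequently, every proper submersion with rationally connected projective fibers is an Oka map, and the Oka property of a proper submersion is local in the Euclidean topology of the total space.
Both the pointwise criterion and the localization fail without properness.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gromov} discovered that dominating sprays imply the Oka principle for a holomorphic submersion, and the work of Forstneri\v{c} and L\'arusson turned the resulting lifting property into the notion of an Oka map (see \cite{Forstneric}).
A basic question is how few sprays are needed to recognize this property.
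We write $\Op A$ for an unspecified open neighborhood of a set $A$.
Complex spaces are reduced and finite dimensional.

\begin{definition}\label{def:oka}
A holomorphic submersion $\pi:Y\to S$ enjoys $\POPAI$ if the following problem always has a solution.
We are given a Stein space $X$, a closed subvariety $X'$, a compact $\cO(X)$-convex set $K$, compact Hausdorff spaces $P_0\subset P$, and a continuous map $f_0:P\times X\to Y$ such that every $\pi\circ f_0(p,\cdot)$ is holomorphic.
The map $f_0(p,\cdot)$ is holomorphic on $X'$ and on a fixed neighborhood of $K$ for all $p$, and on $X$ for $p\in P_0$.
We seek a homotopy $f_t$ with $\pi\circ f_t=\pi\circ f_0$ which is constant on $(P_0\times X)\cup(P\times X')$, stays holomorphic near $K$ and arbitrarily close to $f_0$ on $P\times K$, and ends at a family of holomorphic maps.
An \emph{Oka map} is a submersion which enjoys $\POPAI$ and is a Serre (equivalently, Hurewicz) fibration.
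\end{definition}

A \emph{dominating global spray} over a holomorphic map $f:X\to Y$ is a holomorphic map $s:X\times\C^N\to Y$ such that $s(x,0)=f(x)$ and $s(x,\cdot)$ maps $\C^N$ into the fiber of $\pi$ through $f(x)$, submersively at $0$.
Kusakabe calls $\pi$ \emph{convexly elliptic} if $S$ has an open cover $\{U_\alpha\}$ such that every holomorphic map $f:\Op K\to\pi^{-1}(U_\alpha)$, with $K\subset\C^n$ compact and convex and $n$ arbitrary, admits such a spray near $K$.

\begin{theorem}[{Kusakabe \cite[Theorems 1.3 and 4.1]{KusakabeMaps}}]\label{thm:kusakabe}
For a holomorphic submersion, $\POPAI$ is equivalent to convex ellipticity.
It also holds whenever the base has a stratification by closed subvarieties such that the submersion is convexly elliptic over each stratum.
\end{theorem}

When $S$ is a point, much less is now known to suffice.
Building on OpenAI's proof that K3 surfaces are Oka \cite{OpenAI}, An, Du, Guo, Wang and Xie \cite[Theorems 1.3 and 1.4]{ADGWX} showed that a manifold is Oka if it is dominable at every point, or merely if it has suitable local families of expanding discs.
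Their argument changes the coordinates of the source, and so does not preserve a given map to a base.
In fact, its direct analogue for submersions is false (Proposition \ref{prop:example}).
The purpose of this paper is to prove a relative version, which uses the following condition.

\begin{definition}\label{def:elliptic}
Let $\pi:Y\to S$ be a holomorphic submersion with $m$-dimensional fibers.
\begin{enumerate}[leftmargin=*]
\item A subset $A\subset Y$ is \emph{elliptic} if there are an open set $W\supset A$ and holomorphic maps $s_1,\dots,s_m:W\times\C\to Y$ such that $s_j(y,0)=y$, $\pi(s_j(y,t))=\pi(y)$, and the vectors $\partial_ts_j(y,0)$ form a basis of $\ker d\pi_y$ for every $y\in W$.
\item The map $\pi$ is \emph{sectionwise elliptic} if $S$ is covered by open sets $U$ with the following property.
For every compact set $L\subset\pi^{-1}(U)$ there is a continuous map $L\times U\to Y$, $(y,w)\mapsto\sigma_y(w)$, such that each $\sigma_y$ is a holomorphic section through $y$ and $\sigma_y(U)$ is elliptic.
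\end{enumerate}
\end{definition}

A section with a dominating global spray is elliptic over compact convex sets (Lemma \ref{lem:tube}).
Thus (2) tests only sections, and only one through each point, instead of all maps from convex sets of all dimensions.
The sections depend merely continuously on $y$, and no compatibility between their sprays is required.
Our main results are the following.

\begin{theorem}\label{thm:main}
A holomorphic submersion between complex manifolds is an Oka map if and only if it is sectionwise elliptic.
A holomorphic submersion between complex spaces enjoys $\POPAI$ if it is sectionwise elliptic over each stratum of a stratification of the base.
\end{theorem}

\begin{theorem}\label{thm:proper}
For a proper holomorphic submersion $\pi:Y\to S$ between complex spaces, with $m$-dimensional fibers, the following are equivalent.
\begin{enumerate}[(a)]
\item $\pi$ is an Oka map.
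\item For each $y\in Y$ there are a neighborhood $U$ of $\pi(y)$ and a holomorphic map $s:U\times\C^m\to Y$ with $\pi\circ s=\pr_U$, $s(\pi(y),0)=y$ and $\partial_ts(\pi(y),0)$ injective.
\item Every point of $Y$ is elliptic.
\end{enumerate}
\end{theorem}

So for proper maps, the convex sets in Theorem \ref{thm:kusakabe} can be replaced by germs at points.
As an application, every proper submersion with rationally connected projective fibers is an Oka map (Corollary \ref{cor:rc}).
This was known when the base is a point \cite[Theorem 1.10]{ADGWX}.
For smooth projective morphisms, Du, Guo and Xie \cite[Theorem 1.5]{DGX} proved approximation and interpolation for lifts defined on open Riemann surfaces.
We also obtain a Euclidean localization principle for proper submersions (Corollary \ref{cor:localization}).

The main new idea is to use the base variable twice.
Given a map $f(x)$ with projection $F(x)$, we construct a holomorphic family $G(w,x)$ of elliptic sections such that $G(F(x),x)=f(x)$.
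The variable $x$ of $G$ is not tied to the base, so it can be reparametrized freely.
This lets us construct a spray over $G$, which we then restrict to $w=F(x)$.
Our approximation theorem for such families follows the strategy of \cite{OpenAI,ADGWX}: polynomial source coordinates with thin boundary fibers, followed by extension across planar sectors as in \cite{AF}.
The use of Runge's theorem to pass from one map to another across a slab comes from \cite{KusakabeManifolds,KusakabeMaps}.
We prove the approximation theorem in full, since it is needed for spaces of sections.

Section \ref{sec:gluing} contains the tools.
Sprays over holomorphic families of elliptic sections are constructed in Section \ref{sec:families}.
In Section \ref{sec:lifts} we construct the family $G$ and prove the main theorems.
Section \ref{sec:applications} contains the applications and the counterexample.

\section{Tubes and gluing}\label{sec:gluing}

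Until the end of Section \ref{sec:diagonal}, $S$ is an open subset of $\C^d$ and the fiber dimension is $m\ge1$.
We write $\Delta_r=\{|z|<r\}\subset\C$ and $\Delta=\Delta_1$, and $e_1,\dots,e_m$ is the standard basis of $\C^m$.

The maps $s_j$ in Definition \ref{def:elliptic} may degenerate far from $t=0$.
We will remove this difficulty by attaching their domains to $Y$ as new charts, at the price of the Hausdorff property.

\begin{definition}
A \emph{space over $S$} is a complex manifold $Z$, not necessarily Hausdorff, with a holomorphic submersion $p:Z\to S$ of fiber dimension $m$.
An \emph{enlargement} of $Z$ is a space $Z'$ over $S$ which contains $Z$ as an open subset and admits a holomorphic retraction $Z'\to Z$ over $S$.
A \emph{tube} around a holomorphic map $g:X\to Z$ is a holomorphic map $T:X\times\Delta_\varepsilon^m\to Z$ such that $T(x,0)=g(x)$ and each $T(x,\cdot)$ is an open embedding into the fiber through $g(x)$.
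\end{definition}

Sprays and elliptic subsets of $Z$ are defined as before.
A dominating spray with $m$ parameters restricts to a tube over any relatively compact subset.
Maps with the same projection to $S$ are compared in the coordinates of a tube, and approximation is understood in this sense.

\begin{lemma}\label{lem:tube}
Let $D\subset\C^n$ be compact and convex, and let $g:\Op D\to Z$ be holomorphic.
\begin{enumerate}
\item There is a tube around $g$ over $\Op D$.
\item If $D\subset S$ and $g$ is a section with a dominating global spray, then $g(D)$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
After a pullback we may assume that $g$ is a section of $p:Z\to X$, where $X$ is a neighborhood of $D$.
Choose finitely many compact sets $C_i\subset X$ whose interiors cover $D$, and coordinate charts $Z_i\supset g(C_i)$.
The open set
\[
p^{-1}\Big(\bigcup_i\Int C_i\Big)\cap\bigcap_i\big(Z_i\cup p^{-1}(X\setminus C_i)\big)
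\]
contains $g(D)$.
It is Hausdorff, because any two of its points in one fiber lie in a common $Z_i$.
A section of an ordinary submersion has a dominating local spray near a Stein compact \cite[Lemma 2.2]{KusakabeMaps}, so the same holds for $g$.

For any dominating spray over $g$, the kernel of the derivative in the spray variables is a subbundle of a trivial bundle.
On a convex neighborhood of $D$ it has a holomorphic complement, which is trivial by the Oka--Grauert principle.
Restricting to this complement gives a spray $s$ with $m$ parameters.
This proves (1).
For (2), define $s_j(s(w,a),t)=s(w,a+te_j)$ for small $a\in\C^m$.
\end{proof}

The next lemma is a variant of Forstneri\v{c}'s gluing of sprays \cite[\S5.9]{Forstneric}; compare the gluing of centers in \cite{OpenAI,ADGWX}.
Convergence is assumed only on the overlap.

\begin{lemma}\label{lem:gluing}
Let $D=D_0\cup D_1\subset\C^n$ be convex, with $D_0,D_1$ compact.
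Let $V_j\supset D_j$ be open, and let $F:V_0\cup V_1\to S$ be holomorphic.
For $j=0,1$ and $\nu\in\mathbb N$, let $G_j^\nu:V_j\times\Delta_\varepsilon^m\to Z$ be holomorphic with $p(G_j^\nu(y,t))=F(y)$.
Suppose that on $(V_0\cap V_1)\times\Delta_\varepsilon^m$ the two sequences converge locally uniformly to tubes $G_0,G_1$ around the same map.
Then there are neighborhoods $V_j'$ of $D_j$ and, for large $\nu$, holomorphic maps $\varphi_j^\nu:V_j'\to\Delta_\varepsilon^m$ tending uniformly to $0$ such that
\[
G_0^\nu(y,\varphi_0^\nu(y))=G_1^\nu(y,\varphi_1^\nu(y)),\qquad y\in V_0'\cap V_1'.
\]
Suppose in addition that $V_0\cap V_1$ is Stein and that $G_0^\nu(\cdot,0)=G_1^\nu(\cdot,0)$ on $\Sigma\cap V_0\cap V_1$, where $\Sigma\subset V_0\cup V_1$ is a closed submanifold.
Then the $\varphi_j^\nu$ can be chosen to vanish on $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $V_0\cup V_1$ is convex.
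The cocycle $\partial_tG_0(y,0)^{-1}\partial_tG_1(y,0)$ defines a trivial vector bundle by the Oka--Grauert principle.
After linear changes of $t$ depending holomorphically on $y\in V_j$, we may therefore assume that it is the identity.

Choose open sets $D_j\subset V_j''\Subset V_j$ and a smoothly bounded strongly convex domain $\Omega$ with $D\subset\Omega\Subset V_0''\cup V_1''$.
Put $V_j'=\Omega\cap V_j''$.
A partition of unity and a sup-norm bounded linear solution operator for $\bar\partial$ on $\Omega$ (see \cite{HL}) give bounded linear operators
\[
A_j:H^\infty(V_0'\cap V_1')\to H^\infty(V_j'),\qquad A_0v-A_1v=v.
\]
For $y$ in a relatively compact subset of $V_0\cap V_1$, small $t$ and large $\nu$, the transition map $G_0^\nu(y,\cdot)^{-1}(G_1^\nu(y,t))$ is defined.
It has the form
\[
t+c^\nu(y)+B^\nu(y,t)\,t,
\]
where $c^\nu\to0$ and the holomorphic matrices $B^\nu$ converge to a matrix $B$ with $B(y,0)=0$.

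In the case with interpolation, let $h_1,\dots,h_q$ generate the ideal of $\Sigma$.
Since $c^\nu$ vanishes on $\Sigma$, Cartan's Theorem B and the open mapping theorem give $c^\nu=\sum_ih_ic_i^\nu$ with $c_i^\nu\to0$ uniformly on $V_0'\cap V_1'$.
Otherwise take $q=1$ and $h_1=1$.
Consider the system
\[
v_i=c_i^\nu+B^\nu\Big(y,\sum_lh_lA_1v_l\Big)A_1v_i,\qquad i=1,\dots,q,
\]
for bounded holomorphic maps $v_i:V_0'\cap V_1'\to\C^m$.
On a fixed small ball, the right side has Lipschitz constant at most $1/2$ for all large $\nu$, and its value at $0$ tends to $0$.
Hence there are solutions tending to $0$.
The maps $\varphi_j^\nu=\sum_ih_iA_jv_i$ satisfy $\varphi_0^\nu=\varphi_1^\nu+c^\nu+B^\nu(y,\varphi_1^\nu)\varphi_1^\nu$, which is the required identity.
\end{proof}

\section{Sprays over families of sections}\label{sec:families}

Let $Q\subset S$ be compact and convex, and let $P\subset\C^n$ be compact.
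A \emph{family over $Q\times P$} is a holomorphic map $g:\Op(Q\times P)\to Z$ with $p(g(w,x))=w$.
It is \emph{elliptic} if $g(Q\times\{x\})$ is elliptic for every $x\in P$.
This condition persists for $x$ near $P$, and under small perturbations of $g$.

\begin{theorem}\label{thm:families}
Let $P$ be a product of compact convex subsets of $\C$, and let $g$ be an elliptic family over $Q\times P$ in a space $Z$ over $S$.
Then there are an enlargement $Z'$ of $Z$, neighborhoods $U$ of $Q$ and $V$ of $P$, and a dominating spray $s:U\times V\times\C^m\to Z'$ over $g$ with the following property.
For every $x\in V$ and every holomorphic map $a:\Op Q\to\C^m$, the set $\{s(w,x,a(w)):w\in Q\}$ is elliptic in $Z'$.
\end{theorem}

The last property will allow us to apply the theorem repeatedly.

\subsection{Strips: Reduction of Theorem \ref{thm:families}}

By the Riemann mapping theorem, we may assume that $P$ is a closed polydisc.
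Let $\sigma$ be a section near $Q$ with $\sigma(Q)$ elliptic, and let $s_1,\dots,s_m$ be as in Definition \ref{def:elliptic}.
For $w$ near $Q$ and small $t\in\C^m$, put $T(w,t)=s_m(\cdots s_1(\sigma(w),t_1)\cdots,t_m)$.
For small $\varepsilon>0$ we define the \emph{strips} $E_j$ and maps $\rho_j:E_j\to Z$ by
\[
E_j=\Op Q\times\Delta_\varepsilon^{j-1}\times\C\times\Delta_\varepsilon^{m-j},\qquad
\rho_j(w,t)=s_j\big(T(w,t-t_je_j),t_j\big).
\]
We have $\partial_{t_i}\rho_j(w,0)=\partial_ts_i(\sigma(w),0)$ for all $i,j$.
Hence there is an open neighborhood $W$ of $\sigma(Q)$ such that each $\rho_j$ maps a neighborhood of $Q\times\{0\}$ biholomorphically onto $W$, and the resulting vector fields $(\rho_j)_*\partial/\partial t_j$ form a frame of $\ker dp$ on $W$.

Apply this to the sections $g(\cdot,x)$, $x\in P$.
By compactness we get finitely many sets $W_\alpha$, with strips $E_{\alpha j}$, such that each $g(Q\times\{x\})$ lies in some $W_\alpha$.
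Let $Z'$ be obtained by gluing each $E_{\alpha j}$ to $Z$ along $W_\alpha$.
The maps $\rho_j$ define a retraction onto $Z$, so $Z'$ is an enlargement of $Z$.
Sums and differences of points in a strip will refer to its fiber coordinates.

A \emph{patch} is an open subset of $Z'$ of the form
\[
\{y+a(p(y))e_j:y\in W_\alpha\cap p^{-1}(U')\}\subset E_{\alpha j},
\]
where $U'\subset S$ is open and $a\in\cO(U')$.
For compact sets $Q'\subset S$ and $P'\subset\C^{n'}$ with $Q'$ convex, a family $h$ over $Q'\times P'$ is \emph{admissible} if each $h(Q'\times\{x\})$, $x\in P'$, lies in a patch.
The given family $g$ is admissible.
By compactness, an admissible family stays admissible when $Q'$ and $P'$ are slightly enlarged, and all holomorphic sections in a thin tube around it lie in patches.

\begin{lemma}\label{lem:chain}
Let $\sigma$ be a holomorphic section near $Q'$ such that $\sigma(Q')$ lies in a patch.
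There are an open set $O\supset\sigma(Q')$, an index $\alpha$, and holomorphic maps $\theta_0,\dots,\theta_{m+1}:O\to Z'$ over $S$ such that
\begin{enumerate}
\item $\theta_0$ is the inclusion, and $\theta_{m+1}=\sigma_0\circ p$ for a holomorphic section $\sigma_0$;
\item $\theta_i(O)\subset W_\alpha$ for $i\ge1$;
\item for each $i\ge1$, the maps $\theta_{i-1}$ and $\theta_i$ take values in a common strip $E_{\alpha j}$ and differ only in the coordinate $t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_0+ae_j$ with $\sigma_0(Q')\subset W_\alpha$, and put $\theta_1(y)=y-a(p(y))e_j$.
Let $\phi_i^\tau$ denote translation by $\tau e_i$ in $E_{\alpha i}$.
The generators of these translations form a frame on $W_\alpha$.
Thus $\Psi(w,t)=\phi_m^{t_m}\circ\cdots\circ\phi_1^{t_1}(\sigma_0(w))$ is, for small $t$, a tube around $\sigma_0$ in $W_\alpha$.
For $y$ near $\sigma(Q')$ write $\theta_1(y)=\Psi(w,t)$, and define $\theta_2,\dots,\theta_{m+1}$ by setting $t_m,\dots,t_1$ equal to zero one after another.
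\end{proof}

The analytic content of Theorem \ref{thm:families} is the following statement.

\begin{proposition}\label{prop:approx}
Let $P'$ be a closed polydisc and $R>1$.
Every admissible family over $Q'\times P'\times\bD$ can be approximated uniformly on this set by admissible families over $Q'\times P'\times\bD_R$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:families}, assuming Proposition \ref{prop:approx}]
We claim that every admissible family $h$ over $Q\times P'$, with $P'$ a closed polydisc, has a dominating spray of the form
\[
s(y,t)=\tilde s(y,t+\psi(y)),\qquad y=(w,x),
\]
where $\psi$ is holomorphic and $\tilde s$ is admissible over $Q\times\{x\}\times\bD_R^m$ for all $R$ and all $x$ in a fixed neighborhood of $P'$.

Choose a compact convex neighborhood $Q^+$ of $Q$ and a slightly larger polydisc $P^+$, and put $K_i=Q^+\times P^+\times\bD_i^m$.
Let $h_1$ be a tube around $h$, rescaled to be admissible over $K_1$.
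Applying Proposition \ref{prop:approx} to the last $m$ variables in turn, we find admissible families $h_i$ over $K_i$, with $h_{i+1}$ as close to $h_i$ on $K_i$ as we wish.
At each stage choose a closed tube around $h_i$ over $K_i$.
We take it so thin that its sections lie in patches, and that over $K_{i-1}$ it lies in the interior of the preceding tube.
If the errors decrease fast enough, the sequence converges in each of these tubes.
The tubes are nested, so the limits agree and define $\tilde s$ on $\Int Q^+\times\Int P^+\times\C^m$.
We may take $\tilde s$ arbitrarily close to $h_1$ on $K_1$.
The implicit function theorem then gives a small holomorphic $\psi$ near $Q\times P'$ such that $\tilde s(y,\psi(y))=h(y)$ and $\partial_t\tilde s(y,\psi(y))$ is invertible.
This proves the claim.

Apply the claim to $g$, obtaining $s$ and $\tilde s$.
Given $x$ and $a$, choose $R$ larger than the norm of $a+\psi(\cdot,x)$ on $Q$.
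By the claim again, the admissible family $\tilde s(\cdot,x,\cdot)$ over $Q\times\bD_R^m$ has a dominating global spray in $Z'$.
Its restriction to $t=a(w)+\psi(w,x)$ is a dominating global spray over $w\mapsto s(w,x,a(w))$.
Lemma \ref{lem:tube}\,(2) completes the proof.
\end{proof}

\subsection{Approximation theorem: Proof of Proposition \ref{prop:approx}}

After rescaling, we are given an admissible family $g$ over $Q'\times\bD^{k+1}$ and numbers $r<1<R$.
We must approximate $g$ on $Q'\times\bD_r^{k+1}$ by admissible families over
\[
D=Q'\times\bD_r^k\times\bD_R.
\]
Denote the variables by $(w,x,z)$.
By compactness there is $\delta>0$ such that, for each ball $B$ of radius $\delta$ centered in $\bD^{k+1}$, the set $g(Q'\times B)$ lies in one of the sets $O$ of Lemma \ref{lem:chain}.

\smallskip
\emph{Step 1: Thin coordinates.}
Fix $r<c'<c<1$.
For a large integer $N$, put
\[
q_0=z,\qquad q_j=x_j+(q_{j-1}/c)^N\quad(1\le j\le k),\qquad u=q_k,
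\]
and $\Phi(x,z)=(q_1,\dots,q_k,q_0)$.
For $x\in\bD_r^k$ and large $N$ we have
\begin{align*}
|q_{j-1}|\le c'&\ \Longrightarrow\ |q_j-x_j|\le(c'/c)^N<c'-r,\\
|q_j|\le1&\ \Longrightarrow\ |q_{j-1}|\le2^{1/N}c<1.
\end{align*}
The first implication shows that on $\bD_r^{k+1}$ we have $|u|\le c'$, and that $\Phi$ tends uniformly to the identity there as $N\to\infty$.
The second shows that $\Phi$ maps $\{|u|\le1\}$ into $\bD^{k+1}$.

Where $|u|\ge1$, the first implication gives $|q_j|>c'$ for all $j$, so $\partial u/\partial z\ne0$.
Moreover, $u$ is a polynomial in $z$ of degree $N^k$ with constant leading coefficient.
Hence $(x,z)\mapsto(x,u)$ is an unramified $N^k$-sheeted covering over a neighborhood of $\bD_r^k\times\{|u|\ge1\}$.
Where $|u|=1$, we have
\[
dq_{j-1}=\frac{q_{j-1}}{N(q_j-x_j)}(dq_j-dx_j),\qquad|q_{j-1}|\le1,\quad|q_j-x_j|\ge c'-r.
\]
So the derivatives of $q_0,\dots,q_{k-1}$ in the local coordinates $(x,u)$ are uniformly $O(1/N)$ there.

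Divide the unit circle in the $u$-plane into at least two arcs of length less than $\delta/4$.
Fix $N$ so large that $\Phi$ is as close to the identity on $\bD_r^{k+1}$ as we need, and that $\Phi$ maps each sheet over the product of $\bD_r^k$ with an arc onto a set of diameter less than $\delta/2$.

\smallskip
\emph{Step 2: Radial segments.}
Choose $R'>1$ with $|u|<R'$ on $\bD_r^k\times\bD_R$.
Let $\Gamma$ be the union of $\bD$ and the radial segments joining the endpoints of the arcs to the circle $|u|=R'$.
These segments divide $\{1\le|u|\le R'\}$ into closed sectors $\Lambda$.
The covering is trivial over each $\bD_r^k\times\Lambda$.

On the compact set $\{x\in\bD_r^k,\ u\in\Gamma\}$, define a continuous map $\hat\Phi$ as follows.
It equals $\Phi$ where $|u|\le1$, and for fixed $x$ it is constant along each lift of a radial segment.
Lagrange interpolation in $z$ gives
\[
\hat\Phi-\Phi=\sum_{i<N^k}c_i(x,u)z^i.
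\]
Here the $c_i$ are continuous on $\Op\bD_r^k\times\Gamma$, holomorphic in $x$, and zero for $|u|\le1$.
Expand them in powers of $x$ and apply Mergelyan's theorem on $\Gamma$ to the coefficients.
We obtain a polynomial map $\tilde\Phi$ as close to $\hat\Phi$ as we wish.
Put
\[
g_0(w,x,z)=g(w,\tilde\Phi(x,z)).
\]
This family is defined and admissible for $x\in\bD_r^k$ and $u$ near $\Gamma$, and it is close to $g$ on $Q'\times\bD_r^{k+1}$.
For each sector $\Lambda$, it maps every sheet over $Q'\times\bD_r^k\times(\Lambda\cap\Gamma)$ into one of the sets $O$.

\smallskip
\emph{Step 3: Filling the sectors.}
Identify each $\Lambda$ homeomorphically with $[0,1]^2$ so that $\Lambda\cap\Gamma$ becomes $\{0\}\times[0,1]$.
The first coordinates, extended by zero on $\bD$, define a continuous function $\kappa$ on $\bD_{R'}$ with zero set $\Gamma$.
We also regard $\kappa$ as a function near $D$, through $u$.
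Choose $\eta>0$ so small that the properties of $g_0$ just listed hold where $\kappa\le(m+3)\eta$.
In this part of each sheet over each sector, put $g_i=\theta_i\circ g_0$, using Lemma \ref{lem:chain} for the corresponding set $O$.

Cover $D$ by the compact sets
\[
D\cap\{i\eta\le\kappa\le(i+1)\eta\}\quad(0\le i\le m+1),\qquad D\cap\{\kappa\ge(m+2)\eta\}.
\]
Let $X_0,\dots,X_{m+2}$ be the open sets obtained by relaxing these inequalities by $\eta/4$ within a small neighborhood of $D$.
Only consecutive sets meet.
For $i\ge1$, the set $X_i$ is a disjoint union of open pieces, indexed by the sectors and sheets.

In a sector $\Lambda$, the sets $\{|\kappa-i\eta|\le\eta/4\}$ and $\{|\kappa-(i+1)\eta|\le\eta/4\}$ are disjoint closed Jordan discs for $1\le i\le m+1$.
By Runge's theorem, there are polynomials $\chi_i^\nu(u)$ tending uniformly to $1$ on the first and to $0$ on the second.
For $y=(w,x,z)$ and small $t\in\C^m$, consider the maps
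\[
\begin{cases}
T(w,\tilde\Phi(x,z),t)&\text{on }X_0,\\
g_i(y)+\chi_i^\nu(u)\big(g_{i-1}(y)-g_i(y)\big)+t&\text{on }X_i,\ 1\le i\le m+1,\\
\sigma_0(w)+t&\text{on }X_{m+2}.
\end{cases}
\]
Here $T$ is a tube around $g$.
The other two expressions are computed piece by piece in the strips of Lemma \ref{lem:chain}.
They are defined for $t$ in a polydisc independent of $\nu$, because $g_{i-1}-g_i$ points in the unbounded direction of the strip.

On $X_i\cap X_{i+1}$, the two maps converge to tubes around $g_i$.
We apply Lemma \ref{lem:gluing}, with $V_0$ and $V_1$ the unions of the even and the odd $X_i$.
For large $\nu$, substituting $t=\varphi_j^\nu(y)$ gives a family over $D$.

This family is admissible.
Indeed, each set $Q'\times\{(x,z)\}$ lies in one of the compact pieces.
In the zeroth piece, the corresponding section lies in a thin tube around $g$.
In the other pieces, it is a translate of $g_i+\varphi_j^\nu$ or of $\sigma_0+\varphi_j^\nu$ in the unbounded direction of a strip, and these sections lie in $W_\alpha$ for large $\nu$.
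Finally, $\kappa=0$ on $Q'\times\bD_r^{k+1}$, so the glued families converge to $g_0$ there.
\qed

\section{Sprays over lifts: Proof of the main theorems}\label{sec:lifts}

We now pass from families of sections to arbitrary maps.

\begin{theorem}\label{thm:diagonal}
Let $\pi:Y\to S\subset\C^d$ be a holomorphic submersion, and let $Q\subset S$ and $K\subset\C^n$ be compact convex sets.
Let $f:\Op K\to Y$ be holomorphic, and suppose that $F=\pi\circ f$ maps $K$ into $\Int Q$.
Assume that there is a continuous map $\Op K\times\Op Q\to Y$, $(x,w)\mapsto\sigma_x(w)$, such that each $\sigma_x$ is a holomorphic section, $\sigma_x(F(x))=f(x)$, and $\sigma_x(Q)$ is elliptic.
Then $f$ admits a dominating global spray near $K$.
\end{theorem}

\subsection{Doubling the base variable: Proof of Theorem \ref{thm:diagonal}}\label{sec:diagonal}

Enlarge $K$ slightly to a convex polyhedron.
Complex linear forms whose real parts define its faces embed $\C^n$ as a linear subspace $A\subset\C^M$ in such a way that $K=A\cap\mathbf B$, where
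\[
\mathbf B=\Big\{\sum_{l=1}^{2M}b_lv_l:b_l\in I_l\Big\}.
\]
Here $v_1,\dots,v_{2M}$ is the standard real basis of $\C^M$, and the $I_l$ are nondegenerate compact intervals.
For $0\le k\le2M$ put
\[
C_k=\Big\{\sum_{l\le k}b_lv_l:b_l\in I_l\Big\},\qquad
J_k=\prod_{l>k}I_l\subset\R^{2M-k}\subset\C^{2M-k}.
\]
The complex linear map $L_k(z,b)=z+\sum_{l>k}b_lv_l$ sends $C_k\times J_k$ onto $\mathbf B$.
Near $Q\times C_k\times J_k$, consider the closed submanifold
\[
\Sigma_k=\{(w,z,b):L_k(z,b)\in A,\ w=F(L_k(z,b))\}.
\]
We prove the following statement by induction on $k$.
\begin{itemize}
\item[$(\mathrm H_k)$] In some enlargement $Z$ of $Y$ there is an elliptic family $G$ over $Q\times(C_k\times J_k)$ such that $G=f\circ L_k$ on $\Sigma_k$.
\end{itemize}
Each step trades one totally real parameter for one real direction of the box $\mathbf B$.

The first step uses a theorem of Poletsky \cite[Theorem 3.1]{Poletsky}.
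It states that if a continuous map from a Stein compact to a complex manifold is locally a uniform limit of holomorphic maps, then its graph has a basis of Stein neighborhoods.

\begin{lemma}
$(\mathrm H_0)$ holds with $Z=Y$.
\end{lemma}

\begin{proof}
Let $r:\mathbf B\to K$ be a continuous retraction.
On the convex set $C=Q\times\{0\}\times J_0$ define $\gamma(w,0,b)=\sigma_{r(L_0(0,b))}(w)$.
This map is holomorphic in $w$ on a fixed neighborhood of $Q$, and it equals $f\circ L_0$ on $C\cap\Sigma_0$.
In local coordinates it can be approximated by holomorphic maps, using Bernstein polynomials in $b$.
By Poletsky's theorem, its graph has a Stein neighborhood $\mathcal N$ in $X\times_SY$, where $X=S\times\C^M\times\C^{2M}$.
Embed $\mathcal N$ over $X$ as a closed submanifold of $X\times\C^{n'}$.
There is a holomorphic retraction over $X$ from a neighborhood of $\mathcal N$ onto $\mathcal N$ \cite[\S3.3]{Forstneric}.
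We may thus regard $\gamma$ and $f\circ L_0$ as $\C^{n'}$-valued.
It suffices to approximate $\gamma$ on $C$ by a holomorphic map equal to $f\circ L_0$ on $\Sigma_0$, since the retracted map will then be an elliptic family.

Choose a polynomial map $\gamma'(w,b)$ with $|\gamma'-\gamma|<\varepsilon$ on $C$.
The manifold $\Sigma_0$ is a graph over an open part of the linear subspace $A_0=L_0^{-1}(A)$.
So the difference $f\circ L_0-\gamma'$ on $\Sigma_0$ is a holomorphic function of $(z,b)\in A_0$.
Extend it to a holomorphic map $c(z,b)$ near $\{0\}\times J_0$, by Cartan's theorem.
Then $|c|<\varepsilon$ on $A_0\cap(\{0\}\times J_0)$.

Let $h=(h_1,\dots,h_q)$ be linear equations for $A_0$.
For small $\delta>0$, the function
\[
c-\sum_ih_i\frac{c\,\overline{h_i}}{|h|^2+\delta}=\frac{\delta\,c}{|h|^2+\delta}
\]
has norm less than $\varepsilon$ on all of $\{0\}\times J_0$.
By the Weierstrass theorem, the same is true of $c-\sum_ih_ic_i$ for suitable polynomial maps $c_i(b)$.
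The map $\gamma'+c-\sum_ih_ic_i$ equals $f\circ L_0$ on $\Sigma_0$ and is within $2\varepsilon$ of $\gamma$ on $C$.
\end{proof}

\begin{lemma}
$(\mathrm H_k)$ implies $(\mathrm H_{k+1})$ for $k<2M$.
\end{lemma}

\begin{proof}
Let $G$ be as in $(\mathrm H_k)$.
The set $C_k\times J_k$ is a product of planar convex sets, so Theorem \ref{thm:families} provides an enlargement $Z'$ and a spray $s$ over $G$.
Write $v=v_{k+1}$, $b=(\tau,b')$, $y=(w,z,b')$ and $D=Q\times C_{k+1}\times J_{k+1}$.
Let $\zeta$ be the complex linear form on $\C^M$ whose real part is the coordinate along $v$.
For $\tau\in I_{k+1}$ put
\[
g_\tau(y)=G(w,z-\tau v,\tau,b'),\qquad s_\tau(y,t)=s(w,z-\tau v,\tau,b',t).
\]
There are $\eta>0$ and a bounded convex neighborhood $\Omega$ of $D$ such that these maps are defined, and the last property in Theorem \ref{thm:families} applies, whenever $y\in\overline\Omega$ and $|\re\zeta(z)-\tau|\le\eta$.
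Since $L_k(z-\tau v,\tau,b')=L_{k+1}(z,b')$, every $g_\tau$ equals $f\circ L_{k+1}$ on $\Sigma_{k+1}$.

Divide $I_{k+1}$ by equidistant points $\tau_0<\tau_1<\cdots$ with small spacing $\delta$, and set
\[
X_i=\{y\in\Omega:\tau_{i-1}-\delta/4<\re\zeta(z)<\tau_i+\delta/4\}.
\]
By compactness, the sprays $s_\tau$ restrict to tubes of a common radius.
For small $\delta$ we can therefore write
\[
g_{\tau_i}(y)=s_{\tau_{i-1}}(y,a_i(y)),\qquad y\in X_i,
\]
with $a_i$ holomorphic and less than half this radius in norm.
On $\Sigma_{k+1}$ we have $g_{\tau_i}=g_{\tau_{i-1}}$, and hence $a_i=0$.

By Runge's theorem there are polynomials $\chi_i^\nu(\zeta)$ which converge, locally uniformly in $\zeta$, to $0$ on $\{|\re\zeta-\tau_{i-1}|\le\delta/4\}$ and to $1$ on $\{|\re\zeta-\tau_i|\le\delta/4\}$.
Consider the maps
\[
s_{\tau_{i-1}}\big(y,\chi_i^\nu(\zeta(z))a_i(y)+t\big),\qquad y\in X_i.
\]
On the convex set $X_i\cap X_{i+1}$, the two maps converge to tubes around $g_{\tau_i}$.
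For $t=0$, all of them equal $f\circ L_{k+1}$ on $\Sigma_{k+1}$.
Apply Lemma \ref{lem:gluing} with interpolation to the even and the odd slabs $D\cap\{\tau_{i-1}\le\re\zeta\le\tau_i\}$.
We obtain a family over $D$ in $Z'$ which equals $f\circ L_{k+1}$ on $\Sigma_{k+1}$.
Each of its sections has the form $w\mapsto s(w,x,a(w))$, so the family is elliptic by Theorem \ref{thm:families}.
\end{proof}

By $(\mathrm H_{2M})$, there is an elliptic family $G$ over $Q\times\mathbf B$ with $G(F(x),x)=f(x)$ for $x\in A$ near $K$.
One more application of Theorem \ref{thm:families} gives a dominating spray $s$ over $G$ in an enlargement of $Y$.
Let $\rho$ be the retraction of this enlargement onto $Y$.
Since $\rho$ is the identity on the open subset $Y$, the map
\[
(x,t)\longmapsto\rho\big(s(F(x),x,t)\big)
\]
is a dominating global spray over $f$.
This proves Theorem \ref{thm:diagonal}.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

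Let $\pi:Y\to S$ be a sectionwise elliptic submersion of manifolds.
Cover $S$ by coordinate balls $U'$ whose closures $Q$ lie in the sets $U$ of Definition \ref{def:elliptic}.
Given $f:\Op K\to\pi^{-1}(U')$, let $L$ be the image under $f$ of a compact neighborhood of $K$.
The sections $\sigma_{f(x)}$ satisfy the hypotheses of Theorem \ref{thm:diagonal}.
Hence $\pi$ is convexly elliptic (this is trivial if $m=0$).
Theorem \ref{thm:kusakabe} now gives $\POPAI$, as well as the stratified assertion.

Next, let $H_\tau$ be a homotopy of maps from a cube to $U$, and let $h$ be a lift of $H_0$.
Taking $L$ to be the image of $h$, we obtain the lift $\sigma_{h(b)}(H_\tau(b))$ of $H_\tau(b)$.
So $\pi$ is a Serre fibration over each $U$, and therefore over $S$.

Conversely, let $\pi$ be an Oka map.
It is convexly elliptic for some cover $\{U_\alpha\}$.
Identify a small neighborhood of a given point, contained in some $U_\alpha$, with the ball $B_4\subset\C^d$ of radius $4$.
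Put $U=B_1$, and let $L\subset\pi^{-1}(U)$ be compact.
A Hurewicz fibration over a metric space admits lifts of homotopies which are stationary wherever the homotopy is \cite{Hurewicz}.
Lifting the homotopy $\pi(y)+\tau x$, we obtain a continuous map $f_0:L\times B_3\to Y$ with $\pi(f_0(y,x))=\pi(y)+x$ and $f_0(y,0)=y$.
By $\POPAI$ with $P=L$ and $X'=\{0\}$, there is such a map $f_1$ which is holomorphic in $x$.
The sections $\sigma_y(w)=f_1(y,w-\pi(y))$, $w\in B_2$, depend continuously on $y$ and pass through $y$.
By convex ellipticity and Lemma \ref{lem:tube}\,(2), each $\sigma_y(\overline U)$ is elliptic.
\qed

\subsection{Proof of Theorem \ref{thm:proper}}

(a)$\Rightarrow$(b).
Near $y$, identify $\pi$ with a projection $U\times\Delta_2^m\to U$, where $U$ is Stein and $y=(\pi(y),0)$.
A retraction $\C^m\to\bD^m$ gives a continuous lift $U\times\C^m\to Y$ of $\pr_U$, holomorphic on $U\times\Delta^m$.
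Apply $\POPAI$ with approximation on $\{\pi(y)\}\times\bD_{1/2}^m$ and interpolation at $(\pi(y),0)$.

(b)$\Rightarrow$(c).
The map $s$ is biholomorphic near $(\pi(y),0)$, and we put $s_j(s(w,a),t)=s(w,a+te_j)$.
These two implications use only $\POPAI$, and not properness.

(c)$\Rightarrow$(a).
First let $S$ be smooth, and let $Y_0$ be the fiber over a point $w_0$.
Over a neighborhood $U$ of $w_0$ there is a smooth trivialization $\Theta:Y_0\times U\to\pi^{-1}(U)$ such that each $\Theta(y_0,\cdot)$ is holomorphic \cite[Proposition 9.5]{Voisin}.
The compact fiber $Y_0$ is covered by finitely many open elliptic subsets of $Y$.
After shrinking $U$, each $\Theta(\{y_0\}\times U)$ lies in one of them.
For $y=\Theta(y_0,w)$ put $\sigma_y=\Theta(y_0,\cdot)$.
Thus $\pi$ is sectionwise elliptic.

In general, stratify $S$ by its successive singular loci.
Condition (c) holds over each stratum, so $\pi$ enjoys $\POPAI$ by Theorem \ref{thm:main}.
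Finally, $\pi$ is a topological fiber bundle by Ehresmann's argument, which also works over a singular base.
Indeed, patch the local projections onto $Y_0$ by a partition of unity, using a tubular neighborhood of $Y_0$ in a Euclidean space.
The resulting map is a diffeomorphism on all nearby fibers.
\qed

\section{Applications}\label{sec:applications}

\subsection{Families of rationally connected manifolds}

\begin{corollary}\label{cor:rc}
A proper holomorphic submersion $\pi:Y\to S$ between complex spaces whose fibers are rationally connected projective manifolds is an Oka map.
In particular, if $S$ is Stein, then every continuous section of $\pi$ is homotopic to a holomorphic section.
\end{corollary}

This applies, for example, to every smooth family of Fano manifolds.
The families of rational curves in the proof are standard; compare \cite{DGX}.

\begin{proof}
As in the proof of Theorem \ref{thm:proper}, it is enough to verify (c) over each stratum.
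So let $S$ be smooth, and let $y$ be a point of a fiber $Y_0$.
There is a morphism $f:\P^1\to Y_0$ with $f(0)=y$ such that $E=f^*TY_0$ is ample \cite[Theorem IV.3.9]{Kollar}.
Thus $H^1(E)=H^1(E(-2))=0$.
Since $f^*TY$ is an extension of a trivial bundle by $E$, also $H^1(f^*TY)=0$.
Apply Kodaira's existence theorem \cite{Kodaira} to the graph of $f$ in $\P^1\times Y$.
It gives a holomorphic family $f_b:\P^1\to Y$, for $b$ near $0$ in $H^0(f^*TY)$, with $f_0=f$ and with the identity as its derivative in $b$ at $0$.
Each $\pi\circ f_b$ takes values in a coordinate ball, and is therefore constant.

The map $b\mapsto(f_b(0),f_b'(0))$ into the total space of $\ker d\pi$ is a submersion at $0$.
Indeed, $H^0(f^*TY)\to T_{\pi(y)}S$ is onto because $H^1(E)=0$, and its kernel $H^0(E)$ realizes all $1$-jets at $0$ because $H^1(E(-2))=0$.
Let $\beta$ be a local holomorphic section of this submersion near $(y,f'(0))$.
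Choose a frame $\xi_1,\dots,\xi_m$ of $\ker d\pi$ near $y$ with all $\xi_j(y)$ close to $f'(0)$.
The maps $s_j(y',t)=f_{\beta(\xi_j(y'))}(t)$ show that $y$ is elliptic.
\end{proof}

\subsection{Localization principle for proper submersions}

Kusakabe \cite[\S5.4]{KusakabeMaps} proved that $\POPAI$ is Zariski local on the total space.
For manifolds, Euclidean open sets suffice \cite[Corollary 1.7]{ADGWX}.
We obtain the following relative statement.

\begin{corollary}\label{cor:localization}
Let $\pi:Y\to S$ be a proper holomorphic submersion.
Suppose that for each $y\in Y$ there are a submersion $Y'\to S$ enjoying $\POPAI$ and a holomorphic map $Y'\to Y$ over $S$ which is a fiberwise submersion at some preimage of $y$.
Then $\pi$ is an Oka map.
This holds in particular if $Y$ is covered by open sets on which $\pi$ enjoys $\POPAI$.
\end{corollary}

\begin{proof}
Condition (b) of Theorem \ref{thm:proper} holds at the given point of $Y'$.
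Compose the resulting map with $Y'\to Y$ and restrict the spray variable to a suitable $m$-dimensional subspace.
This gives (b) at $y$.
\end{proof}

\subsection{A nonproper counterexample}

Properness cannot be omitted from Theorem \ref{thm:proper} or Corollary \ref{cor:localization}, even if one asks only for $\POPAI$.

\begin{proposition}\label{prop:example}
Let $Y=(\C\times\P^1)\setminus(\bD\times\{\infty\})$, and let $\pi:Y\to\C$ be the first projection.
Then $Y$ is the union of two open sets on which $\pi$ enjoys $\POPAI$, and every point of $Y$ is elliptic.
However, $\pi$ does not enjoy $\POPAI$.
\end{proposition}

\begin{proof}
The two open sets are $\C\times\C$ and $(\C\setminus\bD)\times\P^1$.
They are products with Oka fibers, which gives the first two assertions.

Let $r:\C\to\bD_{3/4}$ be the radial retraction.
The map $(w,t)\mapsto\big(w,1/(w-2-r(t))\big)$ is a continuous lift of $(w,t)\mapsto w$, and it is holomorphic near $\bD_3\times\bD_{1/2}$.
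If $\pi$ enjoyed $\POPAI$, we could approximate it on this set by a holomorphic lift $(w,\phi(w,t))$ defined on $\C^2$.
The curve $H=\phi^{-1}(\infty)$ would miss $\bD\times\C$.
By Rouch\'e's theorem, it would contain the graph of a holomorphic function $w(t)$, $|t|<1/2$, which is close to $2+t$ and hence nonconstant.

The set $V=\{w:(w,0)\notin H\}$ has discrete complement in $\C$, so it is connected.
For $w\in V$, let $d(w)$ be the distance from $0$ to $\{t:(w,t)\in H\}$.
Since $\C^2\setminus H$ is pseudoconvex, $-\log d$ is subharmonic on $V$ or identically $-\infty$.
It equals $-\infty$ on $\Delta$, and hence on all of $V$.
So the projection of $H$ to the $w$-axis is discrete, which is a contradiction.
\end{proof}

Our criteria require the sprays to vary holomorphically over a neighborhood in the base.
We do not know whether this is automatic for proper maps.

\begin{problem}
Is every proper holomorphic submersion with Oka fibers an Oka map?
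By Theorem \ref{thm:proper}, this asks whether through each point there is a dominating map from $\C^m$ to the fiber which extends holomorphically to the neighboring fibers.
\end{problem}

\end{document}
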